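\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\tco}{\widetilde{\mathcal{O}}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

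\title[Orbit covers and extension of sections]
{Functions on nilpotent orbit covers and extension of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Graham, Larson and San Miguel Malaney
which expresses the functions on the universal cover of a nilpotent orbit of
$SL_n$ as a sum of representations induced from characters of a Levi subgroup.
By restricting to projective lines, we show that every section of a minuscule
line bundle over the orbit extends to $T^*(G/P)$. The theorem then follows
from the classical vanishing theorem for dominant weights, with no study of
singularities. The same argument gives the graded form of the theorem. We
also prove the vanishing conjecture made by those authors.
\end{abstract}

\maketitle
\parskip=4pt

\section{Introduction}

Let $\co$ be a nilpotent orbit in the Lie algebra $\fg$ of $G=SL_n(\C)$, and
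let $\tco$ be its universal cover. This paper concerns the decomposition of
the ring of regular functions $R(\tco)$ under $G$.

For the orbit itself the answer is classical: $R(\co)$ is induced from the
trivial character of a Levi subgroup. See Kostant \cite{Kos} for the principal
orbit and McGovern \cite{McG} for the others. Graham \cite{Gra} treated the
cover of the principal orbit, using a vanishing theorem of Hesselink
\cite{Hes}. Sommers proposed a graded formula for all covers in
\cite[Conjecture 4.2]{Som18}, and announced a variant of it in type $A$.

The formula for every orbit of $SL_n$ was proved by Graham, Larson and San
Miguel Malaney \cite{GLS}. They build a ramified cover of $T^*(G/P)$ out of a
toric variety, and prove that it has rational singularities by computing
discrepancies on a log resolution of the determinant hypersurface. Since
$\Spec R(\tco)$ also has rational singularities, they obtain a vanishing
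theorem for certain nondominant weights, and the formula follows. They also
point out a second route to the ungraded formula, through the Harish-Chandra
bimodules of \cite{LMBM} and the birational induction of \cite{Na22}. These
are the only earlier proofs we know.

We now state the formula. Let $p$ be the Jordan type of $\co$, let $k$ be the
greatest common divisor of its parts, and let $p'=(p'_1,\dots,p'_r)$ be its
transpose. Let $L\subset G$ consist of the block diagonal matrices
$(A_1,\dots,A_r)$ with $A_i$ of size $p'_i$. For $0\le j<k$, let $\mu_j$ be
the weight of the character
\begin{equation}\label{e:mu}
(A_1,\dots,A_r)\longmapsto
\prod_{i=1}^r(\det A_i)^{\lceil ij/k\rceil-\lceil (i-1)j/k\rceil}.
\end{equation}
The multiplicity $p_l-p_{l+1}$ of $l$ in $p'$ is a multiple of $k$, so $p'$
can be reordered as a sequence $q=(\sigma,\dots,\sigma)$ of $k$ copies of a
partition $\sigma$. Write $M$ for the block diagonal subgroup with block
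sizes $q$, and $\lambda_b=(1^b,0^{n-b})$ for the fundamental weights, with
$\lambda_0=0$. The main result of \cite{GLS} (Theorems 5.4 and 5.5 there) is
that
\begin{equation}\label{e:main}
R(\tco)\cong\bigoplus_{j=0}^{k-1}\Ind_L^G(\mu_j)
\cong\bigoplus_{j=0}^{k-1}\Ind_M^G(\lambda_{jn/k}),
\end{equation}
and that the summands are the isotypic components for the fundamental group
of $\co$. This is Theorem \ref{t:main} below.

Each isotypic component is the space of sections of a line bundle on $\co$.
To compute it on a resolution $T^*(G/P)$, one needs the higher cohomology to
vanish, and one needs every section over $\co$ to extend. For a dominant
weight the vanishing is a theorem of Broer \cite{Bro}, so the difficulty is
the extension. In \cite{GLS}, extension for $\lambda_{jn/k}$ is deduced from
the main theorem (see Remarks 6.8 and 7.3 there). We prove it directly, in
Proposition \ref{p:extend}. Each boundary divisor is covered by projective
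lines, and after the poles of a section are cleared, the resulting line bundle
would have negative degree on the lines in one of the polar divisors. This is
impossible, so there are no poles.

Thus we need no ramified cover, log resolution or vanishing theorem for
nondominant weights, and no information about the singularities of
$\overline{\co}$ or $\Spec R(\tco)$. Beyond textbook facts, the proof of
\eqref{e:main} uses only the Grauert--Riemenschneider theorem, which
\cite{McG} already uses for $R(\co)$. The proof also applies to minuscule
characters which do not come from the fundamental group
(Theorem \ref{t:general}).

Several ingredients are borrowed. The exchange of blocks in
Lemma \ref{l:flop} is the stratified Mukai flop, used in this setting by
Namikawa \cite{Na06}; related isomorphisms of Grantcharov and Slipper are
described in the introduction of \cite{Grant}. Lemmas \ref{l:broer} and
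\ref{l:induced} are known from \cite{Bro} and \cite{McG}, and we include
their short proofs. For the principal orbit, the extension property goes back
to \cite{Gra}. Our proof of it adapts a familiar argument with exceptional
curves on the resolution of a rational double point (compare \cite{AV}).

The paper is organized as follows. Section \ref{s:springer} compares the
resolutions attached to different orders of the blocks.
Section \ref{s:extend} proves the extension property, and
Section \ref{s:module} completes the proof of \eqref{e:main}. The last two
sections are supplements, on which that proof does not depend.
Section \ref{s:grading} obtains the graded formulas of \cite{GLS}, and
Section \ref{s:vanishing} proves \cite[Conjecture 8.1]{GLS}.

\subsection{Conventions and notation}
All varieties are complex. For a character $\psi$ of a closed subgroup
$K\subset G$, we set
\[
\Ind_K^G(\psi)=\{f\in R(G): f(gy)=\psi(y)^{-1}f(g)\text{ for } g\in G,\ y\in K\}.
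\]
If $P$ is parabolic and $V$ is a $P$-module, $H^i(G/P,V)$ is the cohomology
of the bundle $G\times^PV$. The homogeneous polynomials of degree $d$ on a
vector space $\fu$ form the space $R^d(\fu)$.

The letter $a=(a_1,\dots,a_r)$ denotes a reordering of $p'$, and
$P_a=L_aU_a$ is the group of block lower triangular matrices in $G$ with block
sizes $a$. The Lie algebras of $P_a$ and $U_a$ are $\fp_a$ and $\fu_a$. A
vector $m\in\Z^r$ gives a character $\delta^m=\prod_i(\det A_i)^{m_i}$ of
$P_a$, where the $A_i$ are the diagonal blocks. We write $\C_m$ for the
corresponding module and $\Ind_{L_a}^G(m)$ for $\Ind_{L_a}^G(\delta^m)$, and
we regard $\mu_j$ and $\lambda_{jn/k}$ as such vectors, for $a=p'$ and $a=q$
respectively. We call $m$ \emph{minuscule} if each $m_i$ is $0$ or $1$.

A \emph{rearrangement} of $(a,m)$ is obtained by applying one permutation to
both sequences. It replaces $(L_a,\delta^m)$ by a $G$-conjugate pair, so it
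does not change the isomorphism class of $\Ind_{L_a}^G(m)$.

For $e\in\co$, let $G^e$ be the stabilizer and $G^e_0$ its identity component,
so that $\tco=G/G^e_0$. The group $G^e/G^e_0$ is cyclic of order $k$, and the
center of $G$ maps onto it \cite[Section 6.1]{CM}. Its characters
$\chi_0,\dots,\chi_{k-1}$ are therefore specified by
$\chi_j(\zeta I)=\zeta^{jn/k}$, and
\[
R(\tco)=\bigoplus_{j=0}^{k-1}R(\tco)_{\chi_j},\qquad
R(\tco)_{\chi_j}=\Ind_{G^e}^G(\chi_j).
\]

\section{Springer resolutions and the order of the blocks}\label{s:springer}

In this section we realize $\co$ as an open subset of $T^*(G/P_a)$, and follow
line bundles through a change in the order of the blocks.

The smooth variety $X_a=G\times^{P_a}\fu_a\cong T^*(G/P_a)$ consists of the
pairs $(F,x)$, where $x\in\fg$ and
\[
\C^n=F_0\supset F_1\supset\dots\supset F_r=0,\qquad
\dim F_{i-1}/F_i=a_i,\qquad xF_{i-1}\subset F_i.
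\]
The map $\pi:X_a\to\fg$, $(F,x)\mapsto x$, is projective. The quotients
$E_i=F_{i-1}/F_i$ are $G$-equivariant vector bundles on $X_a$. Put
$\cL(m)=\bigotimes_i(\det E_i)^{m_i}$. This is the pullback of
$G\times^{P_a}\C_m$ along the affine map $X_a\to G/P_a$, so
\begin{equation}\label{e:coh}
H^l(X_a,\cL(m))=\bigoplus_{d\ge0}H^l(G/P_a,R^d(\fu_a)\otimes\C_m).
\end{equation}

For $1\le i<r$, the endomorphism $x$ induces a map $x_i:E_i\to E_{i+1}$. Let
$D_i\subset X_a$ be the locus where $x_i$ does not have maximal rank. Locally
over $G/P_a$, the entries of the matrices $x_i$ are distinct coordinates on
$\fu_a$. Hence the $D_i$ are distinct and irreducible, and
\begin{equation}\label{e:codim}
\operatorname{codim}D_i=|a_i-a_{i+1}|+1 .
\end{equation}
If $a_i=a_{i+1}$, then $\det x_i$ is a section of
$(\det E_i)^{-1}\otimes\det E_{i+1}$ whose divisor is $D_i$.

\begin{lemma}\label{l:open}
If $a=p'$, then $\pi$ maps $X_a\setminus\bigcup_iD_i$ isomorphically onto
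$\co$.
\end{lemma}

\begin{proof}
Since $a$ is nonincreasing, this open set is defined by the surjectivity of
all the $x_i$, that is, by $F_i=xF_{i-1}+F_{i+1}$. Descending induction on $i$
gives $F_i=xF_{i-1}$, so $F_i=\im x^i$. Thus $\rk x^{i-1}-\rk x^i=p'_i$ for
all $i$, which means that $x\in\co$. The inverse morphism is
$x\mapsto((\im x^i)_i,x)$.
\end{proof}

\begin{lemma}\label{l:flop}
Let $(a',m')$ be obtained from $(a,m)$ by exchanging positions $i$ and $i+1$,
and use primes for objects on $X_{a'}$. There is a $G$-equivariant isomorphism
$X_a\setminus D_i\cong X_{a'}\setminus D'_i$ which preserves $x$ and the
$F_l$ for $l\ne i$, and under which $\cL(m)\cong\cL(m')$ equivariantly.
\end{lemma}

\begin{proof}
By symmetry, assume $a_i\ge a_{i+1}$. Let $y$ be the endomorphism of
$W=F_{i-1}/F_{i+1}$ induced by $x$. On either variety, the condition on the
$i$-th subspace is that its image in $W$ lie between $\im y$ and $\ker y$, and
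the open set in question is defined by $\rk y=a_{i+1}$. By dimension, on these
open sets
\[
F_i/F_{i+1}=\im y,\qquad F'_i/F_{i+1}=\ker y.
\]
Replacing $\im y$ by $\ker y$ gives the isomorphism. The map $y$ identifies
$E'_i=W/\ker y$ with $E_{i+1}=\im y$. Since
$\det E_i\otimes\det E_{i+1}\cong\det W\cong\det E'_i\otimes\det E'_{i+1}$,
we also have $\det E'_{i+1}\cong\det E_i$. The other $E_l$ are unchanged.
\end{proof}

\begin{corollary}\label{c:order}
Every $X_a$ has an open $G$-orbit, which $\pi$ identifies with $\co$. Up to
isomorphism, the equivariant line bundle $\cL(m)|_\co$ is unchanged by
rearrangement of $(a,m)$.
\end{corollary}

\begin{proof}
An open orbit lies in every nonempty $G$-stable open subset. So we may start
from Lemma \ref{l:open} and apply Lemma \ref{l:flop} repeatedly.
\end{proof}

Given $a$, we always choose $e\in\fu_a$ so that $[1,e]$ lies in the open orbit
of $X_a$. Then $G^e\subset P_a$, and
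\begin{equation}\label{e:orbit}
H^0(\co,\cL(m))=\Ind_{G^e}^G(\delta^m|_{G^e}).
\end{equation}

\section{Extending sections across the boundary}\label{s:extend}

This section contains the main step: a section of a minuscule line bundle over
$\co$ has no poles on $X_a$.

\begin{lemma}\label{l:line}
Let $w\in\Z^r$. If $a_i=a_{i+1}$ and $w_i<w_{i+1}$, then every global section
of $\cL(w)$ on $X_a$ vanishes on $D_i$.
\end{lemma}

\begin{proof}
Let $(F,x)\in D_i$. Since $x_i$ is not surjective, some hyperplane
$S\subset F_i$ contains $xF_{i-1}+F_{i+1}$. Since $x_i$ is not injective,
there is $v\in F_{i-1}\setminus F_i$ with $xv\in F_{i+1}$. Put $S'=F_i+\C v$,
so that $xS'\subset F_{i+1}$. We may then replace $F_i$ by any subspace
strictly between $S$ and $S'$ and remain in $X_a$. This gives a projective
line $\mathbb P(S'/S)\subset X_a$ through $(F,x)$.

On this line, $\det E_{i+1}$ is isomorphic to the tautological subbundle,
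$\det E_i$ to the tautological quotient, and the other $E_l$ are trivial. So
$\cL(w)$ has degree $w_i-w_{i+1}<0$, and its sections vanish on the line.
\end{proof}

\begin{proposition}\label{p:extend}
If $m$ is minuscule, then restriction
$H^0(X_a,\cL(m))\to H^0(\co,\cL(m))$ is an isomorphism.
\end{proposition}

\begin{proof}
Restriction is injective because $\co$ is dense. Sections of a line bundle on
a smooth variety extend across closed subsets of codimension at least two. By
\eqref{e:codim} and Lemma \ref{l:flop}, the assertion is therefore unaffected
when we exchange adjacent positions with $a_i\ne a_{i+1}$. Such exchanges
suffice to sort $a$, so we may assume $a=p'$. By Lemma \ref{l:open}, the prime
divisors outside $\co$ are then the $D_i$ with $a_i=a_{i+1}$.

Let $s$ be a nonzero section over $\co$. If $D_i$ is a divisor along which $s$
has a pole, let $c_i>0$ be the order of the pole. Put $c_i=0$ for all other
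$i\in\{0,\dots,r\}$. Then $s\prod_{c_i>0}(\det x_i)^{c_i}$ has no poles, so it
is a global section of $\cL(w)$, where
\[
w_i=m_i-c_i+c_{i-1}.
\]
If $c_i>0$, this section does not vanish identically on $D_i$, so
$w_i\ge w_{i+1}$ by Lemma \ref{l:line}.

Suppose $s$ has a pole. Choose $u\le v$ with $c_u,\dots,c_v$ positive and
$c_{u-1}=c_{v+1}=0$. Then
\[
0\ \ge\ m_u-c_u=w_u\ \ge\ \cdots\ \ge\ w_{v+1}=m_{v+1}+c_v\ \ge\ 1,
\]
a contradiction. Hence $s$ extends to $X_a$.
\end{proof}

\begin{example}
Let $p=(4,2)$, so that $k=2$, $q=(2,1,2,1)$, and $\lambda_3$ corresponds to
$m=(1,1,0,0)$. Exchanging the middle positions gives $a=(2,2,1,1)$ and
$m=(1,0,1,0)$. The boundary divisors are $D_1$ and $D_3$, and
$w=(1-c_1,c_1,1-c_3,c_3)$. A pole along $D_i$ would force $1-c_i\ge c_i\ge1$.
Some bound on $m$ is necessary: $(\det x_1)^{-1}$ is a section of
$\cL(1,-1,0,0)$ over $\co$ which does not extend.
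\end{example}

\section{The $G$-module structure of $R(\tco)$}\label{s:module}

In this section we compute the global sections for a dominant minuscule
weight, and deduce \eqref{e:main}. We use the Grauert--Riemenschneider theorem
\cite{GR}: if $f:T\to T'$ is a projective birational morphism of varieties and
$T$ is smooth, then $R^lf_*\omega_T=0$ for $l>0$. The first lemma is a special
case of \cite[Theorem 2.2]{Bro}, and the second is a form of
\cite[Lemma 2.1]{McG}.

\begin{lemma}\label{l:broer}
If $m=(1^s,0^{r-s})$, then $H^l(X_a,\cL(m))=0$ for $l>0$.
\end{lemma}

\begin{proof}
The bundle $\cL=\cL(m)=\det(\C^n/F_s)$ is a quotient of the trivial bundle
with fiber $V=\bigwedge^{a_1+\dots+a_s}\C^n$. So the total space $T$ of
$\cL^{-1}$ is closed in $X_a\times V^*$. The map $T\to\fg\times V^*$ is
projective, so its image is affine, and it is birational onto its image by
Corollary \ref{c:order}. Hence $H^l(T,\omega_T)=0$ for $l>0$. As a cotangent
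bundle, $X_a$ has trivial canonical bundle, so $\omega_T$ is the pullback of
$\cL$. Therefore $H^l(T,\omega_T)=\bigoplus_{d\ge1}H^l(X_a,\cL^d)$, and we
take the summand $d=1$.
\end{proof}

\begin{lemma}\label{l:induced}
If $H^1(X_a,\cL(m))=0$, then $H^0(X_a,\cL(m))\cong\Ind_{L_a}^G(m)$ as
$G$-modules.
\end{lemma}

\begin{proof}
Choose a block scalar matrix $z\in\fg$ with centralizer $L_a$. The orbit
$P_a\cdot z=U_a\cdot z$ lies in $z+\fu_a$ and has the same dimension. It is
closed because $U_a$ is unipotent. Hence $P_a/L_a\cong z+\fu_a$, and induction
in stages gives
\[
\Ind_{L_a}^G(m)=H^0(G/P_a,R(z+\fu_a)\otimes\C_m).
\]
Filter $R(z+\fu_a)\otimes\C_m$ by degree of polynomials. The terms $N_d$ are
$P_a$-submodules, with $N_{-1}=0$ and exact sequences
\[
0\to N_{d-1}\to N_d\to R^d(\fu_a)\otimes\C_m\to0 .
\]
By \eqref{e:coh} and induction on $d$, we have $H^1(G/P_a,N_d)=0$. So these
sequences remain exact after taking $H^0$, and they then split because $G$ is
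reductive. Now take the union over $d$ and use \eqref{e:coh}.
\end{proof}

\begin{theorem}\label{t:general}
For every $a$ and every minuscule $m$, there is a $G$-module isomorphism
\[
\Ind_{G^e}^G(\delta^m|_{G^e})\cong\Ind_{L_a}^G(m).
\]
\end{theorem}

\begin{proof}
The left side is $H^0(\co,\cL(m))$ by \eqref{e:orbit}. By
Corollary \ref{c:order}, it is unchanged by rearrangement of $(a,m)$, as is
the right side. So we may assume $m=(1^s,0^{r-s})$. Then
Proposition \ref{p:extend} and Lemmas \ref{l:broer} and \ref{l:induced} give
\[
H^0(\co,\cL(m))=H^0(X_a,\cL(m))\cong\Ind_{L_a}^G(m).\qedhere
\]
\end{proof}

It remains to recognize the characters $\chi_j$. Following \cite{GLS}, call
$(a,m)$ \emph{$j$-equally distributed} if $m$ is minuscule and, among the
blocks of each size, the proportion with $m_i=1$ is $j/k$. For fixed $j$, such
pairs are rearrangements of one another. The pair $(q,\lambda_{jn/k})$ is one
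of them, since it has $m_i=1$ exactly on the first $j$ copies of $\sigma$. So
is $(p',\mu_j)$: the exponents in \eqref{e:mu} are $0$ or $1$, any $k$
consecutive ones sum to $j$, and the blocks of each size form a run whose
length is a multiple of $k$.

\begin{theorem}\label{t:main}
Let $0\le j<k$. If $(a,m)$ is $j$-equally distributed, then
$\delta^m|_{G^e}=\chi_j$, and $R(\tco)_{\chi_j}\cong\Ind_{L_a}^G(m)$ as
$G$-modules. In particular, \eqref{e:main} holds, and the $j$-th summand of
either sum is $R(\tco)_{\chi_j}$.
\end{theorem}

\begin{proof}
By Corollary \ref{c:order}, it suffices to prove the first assertion for
$(a,m)=(q,\lambda_{jn/k})$. Let $m^{(1)},\dots,m^{(k)}$ be the indicator
vectors of the $k$ copies of $\sigma$ in $q$. The pairs $(q,m^{(l)})$ are
rearrangements of one another, so by the same corollary the characters
$\delta^{m^{(l)}}$ all have the same restriction $\psi$ to $G^e$. Their product
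is the determinant, so $\psi^k=1$, and $\psi$ is trivial on $G^e_0$. Since
$\psi(\zeta I)=\zeta^{n/k}$, we have $\psi=\chi_1$. Thus
$\delta^m|_{G^e}=\psi^j=\chi_j$. The rest is Theorem \ref{t:general}.
\end{proof}

\begin{remark}
In \cite{GLS}, the exponents of $\mu_j$ repeat with period $k$, and one period
is the weight of $SL_k$ which is congruent to the $j$-th fundamental weight
modulo roots and has all its simple root coefficients in $[0,1)$. This agrees
with \eqref{e:mu}. Indeed, our first $k$ exponents sum to $j$, and the $i$-th
simple root coefficient of the weight they define is
$\lceil ij/k\rceil-ij/k$.
\end{remark}

\section{The grading on $R(\tco)$}\label{s:grading}

Proposition \ref{p:extend} holds for every order of the blocks, so it gives a
graded formula for each of them. Since $P_a\cdot e$ is open in $\fu_a$, there
is $h\in\fp_a$ with $[h,e]=-2e$. We use the grading of Brylinski and Kostant
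\cite{BK}, normalized as in \cite{GLS}: a function $\phi$ on $G/G^e_0$ lies in
$R^d(\tco)$ if
\[
\phi(g\exp(th))=\exp(-2dt)\,\phi(g).
\]
Two choices of $h$ differ by an element of the Lie algebra of $G^e$, so they
give the same grading. Write $m(h)$ for the value at $h$ of the differential
of $\delta^m$.

\begin{theorem}\label{t:graded}
If $(a,m)$ is $j$-equally distributed, then
\[
R^d(\tco)_{\chi_j}\cong H^0\bigl(G/P_a,R^{d-m(h)/2}(\fu_a)\otimes\C_m\bigr),
\]
where the right side is zero unless $d-m(h)/2$ is a nonnegative integer.
\end{theorem}

\begin{proof}
A section of $\cL(m)$ is a function $s$ on $G\times\fu_a$ such that
$s(gy,x)=\delta^m(y)^{-1}s(g,y\cdot x)$ for $y\in P_a$. By
Proposition \ref{p:extend} and Theorem \ref{t:main}, setting $\phi(g)=s(g,e)$
defines an isomorphism $H^0(X_a,\cL(m))\to R(\tco)_{\chi_j}$. If $s$ is
homogeneous of degree $b$ in $x$, then taking $y=\exp(th)$ shows that $\phi$
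has degree $b+m(h)/2$.
\end{proof}

The pairs $(p',\mu_j)$ and $(q,\lambda_{jn/k})$ give the two formulas of
\cite[Theorem 7.1]{GLS}. The general case appears in
\cite[Proposition 8.2]{GLS}, conditionally on the conjecture which we prove
next.

\section{Vanishing for nondominant weights}\label{s:vanishing}

The proof in \cite{GLS} also shows that $\cL(\mu_j)$ has no higher cohomology
on $X_{p'}$, and \cite[Conjecture 8.1]{GLS} predicts the same for every
equally distributed pair. In this section we prove it for all minuscule $m$,
which also answers question (1) of \cite[Remark 8.3]{GLS}. The idea of
comparing cohomology on the cotangent bundles of dual Grassmannians is due to
Sommers \cite{Som09}.

\begin{theorem}\label{t:vanishing}
For every $a$ and every minuscule $m$, we have $H^l(X_a,\cL(m))=0$ for $l>0$.
\end{theorem}

\begin{proof}
First let $r=2$. Then $U_a$ acts trivially on $\fu_a$. By the Cauchy formula,
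$R(\fu_a)\otimes\C_m$ is the direct sum of the irreducible $L_a$-modules with
highest weights
\[
(m_1+\gamma_1,\dots,m_1+\gamma_{a_1},\ m_2-\gamma_{a_2},\dots,m_2-\gamma_1),
\]
where $\gamma$ runs over the partitions with at most $\min(a_1,a_2)$ parts,
padded with zeros. Since $m_1-m_2\ge-1$, each of these weights is dominant or
pairs to $-1$ with a simple coroot. In both cases the associated bundle on
$G/P_a$ has no higher cohomology, by Bott's theorem \cite{Bott}. Now use
\eqref{e:coh}.

In general, by Lemma \ref{l:broer} it suffices to show that the exchange
$(a,m)\mapsto(a',m')$ of Lemma \ref{l:flop} does not change the cohomology.
Let $Y$ be the variety of pairs $((F_u)_{u\ne i},x)$, where
$x\in\mathfrak{gl}_n$ preserves these subspaces and acts by zero on
$F_{u-1}/F_u$ for $u\ne i,i+1$. Forgetting the $i$-th subspace gives maps
$\rho:X_a\to Y$ and $\rho':X_{a'}\to Y$.

Put $N=a_i+a_{i+1}$. By trivializing the flag $(F_u)_{u\ne i}$ locally, we
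cover $Y$ by affine open sets $S\times\mathfrak{gl}_N$, where the second
factor records the action of $x$ on $F_{i-1}/F_{i+1}$. Over such a set, $\rho$
is the map
\[
\mathrm{id}\times\pi:S\times X_{(a_i,a_{i+1})}\to S\times\mathfrak{gl}_N ,
\]
and $D_i$ and $\cL(m)$ are the pullbacks of $D_1$ and $\cL(m_i,m_{i+1})$ from
$X_{(a_i,a_{i+1})}$. The case $r=2$ therefore gives $R^l\rho_*\cL(m)=0$ for
$l>0$. Proposition \ref{p:extend} for $X_{(a_i,a_{i+1})}$ shows that
$\rho_*\cL(m)$ equals the direct image of $\cL(m)|_{X_a\setminus D_i}$. The
same statements hold for $\rho'$. Since the isomorphism of Lemma \ref{l:flop}
commutes with the maps to $Y$, we obtain $\rho_*\cL(m)\cong\rho'_*\cL(m')$.
Hence
\[
H^l(X_a,\cL(m))=H^l(Y,\rho_*\cL(m))\cong H^l(Y,\rho'_*\cL(m'))
=H^l(X_{a'},\cL(m')).\qedhere
\]
\end{proof}

\end{document}
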